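\documentclass{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\isc}{i_{\mathrm{scale}}}

\begin{document}

\title{The wavelet scale index detects chaos\\ in every logistic and H\'enon map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The scale index was introduced as a numerical complement to the maximal
Lyapunov exponent. We prove that it detects chaos in the logistic and H\'enon
maps. For every parameter value and almost every bounded orbit with positive
exponent, the scalogram of the first coordinate is bounded away from zero at
all large scales. No rate of mixing and no genericity of the observable are
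assumed. The main step is a rigidity theorem with an arithmetic proof: every
horseshoe of every H\'enon map contains two periodic orbits on which the first
coordinate has different means.
\end{abstract}

\section{Introduction}

Chaos in a dynamical system is commonly diagnosed in two ways. The Maximal
Lyapunov Exponent (MLE) measures how quickly nearby orbits separate, while
spectral and wavelet methods examine a single observed signal. It is natural to
ask whether the two diagnoses must agree.

Ben\'{\i}tez, Bol\'os and Ram\'{\i}rez \cite{BBR} proved that the scalogram of a
$T$-periodic signal, computed with a compactly supported orthonormal wavelet,
vanishes at scale $2T$. On this basis they defined the \textit{scale index}.
They then observed numerically, for the logistic map, the H\'enon map and a
forced oscillator, that the index is positive where the MLE is positive. The
index has since been developed as a computational tool \cite{BB}, but we know
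of no proof of this observation.

The closest rigorous work is that of Melbourne and Gottwald \cite{MG}. For
systems with exponential decay of correlations, such as Collet--Eckmann maps
and the H\'enon attractors of Benedicks and Carleson, they show that a
\textit{typical} H\"older observable has a power spectrum bounded away from
zero. This leaves out the other chaotic parameters, and it does not decide the
question for the observable that is actually recorded, the coordinate $x$. The
obstruction is real: if an observable has the form $c+u\circ f-u$ with $u$
bounded, its Haar scalogram tends to zero however chaotic $f$ may be.

In this paper we remove both restrictions, at all frequencies for the logistic
map and near frequency zero for the H\'enon map. This is what a lower bound for
the scalogram, uniform in the scale, requires. For the H\'enon map we have to
show that $x$ is not cohomologous to a constant on any horseshoe, however
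small. Rigidity on small invariant sets is known in one dimension, for
multipliers of rational maps \cite{JX} and for analytic observables of linear
circle maps \cite{circle}. There the equations can be continued analytically,
and so it is in our proof for the logistic map. Stable holonomies of a H\'enon
map need not be analytic, and we use Galois conjugation instead.

Several ideas are borrowed. The reduction to symbolic dynamics rests on
\cite{Keller,Dobbs,Burguet,Sarig}. Lemma \ref{swap} is an inequality of
Cram\'er--Rao type, in the spirit of variance bounds for Gibbs measures.
Arithmetic equidistribution \cite{Yuan,Lee} has been applied to the rigidity of
H\'enon maps in \cite{DF,CD}, and rates for polarized endomorphisms are given
in \cite{Yap}. We need a rate for \textit{pairs} of points on one cycle, at
possibly transcendental parameters. We obtain it directly, by Fekete's method
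of combining a determinant with the product formula, in an algebra of
square-free monomials like the one studied by Bousch \cite{Bousch}.

Section \ref{sec:2} collects the tools, and Section \ref{sec:3} states the
results. Section \ref{sec:4} proves the main theorem for each of the two maps.
The appendices contain the proofs of the tools and of the rigidity theorem.

\section{Wavelet analysis of orbits}
\label{sec:2}

Throughout, $f$ is a logistic map $f(x)=Ax(1-x)$ on $[0,1]$, with $0<A\le4$, or
a H\'enon map $f(x,x')=(1-Ax^2+x',\,bx)$ on $\R^2$, with $Ab\ne0$. We write
$x_n$ for the first coordinate of $f^n(p)$. The point $p$ is \textit{chaotic}
if its forward orbit is bounded and its MLE,
$\limsup_n n^{-1}\log\|Df^n(p)\|$, is positive. The constants $C,c>0$ and
$0<\theta<1$ may change from line to line.

\subsection{Scalogram and power spectrum}

A \textit{wavelet} is a compactly supported $\psi\in L^2(\R)$ with norm one and
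mean zero. Put $\hat\psi(\omega)=\int\psi(t)e^{-i\omega t}dt$ and
$\psi_{u,s}(t)=s^{-1/2}\psi((t-u)/s)$. As in \cite{BBR}, the signal is the step
function $h$ equal to $x_n$ on $[n,n+1)$, and
$Wh(u,s)=\int h\,\overline{\psi_{u,s}}$.

Suppose that $p$ is \textit{generic} for an invariant probability $\mu$, that
is, its time averages converge to $\mu$. The \textit{power spectrum} is the
measure $\varrho$ on $\R/2\pi\Z$ with
$\int x_0x_n\,d\mu=\int e^{in\omega}d\varrho$. We extend it periodically to
$\R$. As the length of the record grows, the normalized inner scalogram of
\cite{BBR} converges to the continuous function $\cS$ given by
\begin{equation}\label{eq:S}
\cS(s)^2:=\lim_{t\to\infty}\frac1t\int_0^t|Wh(u,s)|^2du
=s\int_\R|\hat\psi(s\omega)|^2\,\frac{\sin^2(\omega/2)}{(\omega/2)^2}\,d\varrho(\omega).
\end{equation}
Indeed, $Wh(u,s)=\sum_nx_nF(n-u)$ with
$F(t)=\int_t^{t+1}\overline{\psi_{0,s}}$, so by genericity the limit is
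$\int_{-\pi}^{\pi}\int_0^1|\sum_nF(n-u)e^{in\omega}|^2du\,d\varrho$. By
Parseval's identity the inner integral is $\sum_k|\hat F(2\pi k-\omega)|^2$.

\subsection{Symbolic models}

A \textit{model} of $\mu$ consists of a countable alphabet $I$, the space
$Y=I^\Z$ with its shift $T$, an invariant probability $\PP$ on $Y$, a function
$r:I\to\{1,2,\dots\}$ with $\bar r=\int r(y_0)\,d\PP<\infty$, and a map
$\pi:Y\to\operatorname{supp}\mu$ with $\pi(Ty)=f^{r(y_0)}\pi(y)$, such that:
\begin{itemize}
\item[(M1)] $\mu=\bar r^{-1}\sum_{l\ge0}(f^l\circ\pi)_*(\PP|_{\{r(y_0)>l\}})$.
\item[(M2)] The conditional probability of $y_0$ given $y_1,y_2,\dots$ is a
positive function $g(y_0y_1\dots)$, and $|\log g(y)-\log g(y')|\le C\theta^n$
if $y_k=y'_k$ for $0\le k\le n$.
\item[(M3)] $|f^l\pi(y)-f^l\pi(y')|\le C\theta^n$ for $0\le l<r(y_0)$, if
$y_k=y'_k$ for $|k|\le n$.
\end{itemize}
Each $y$ determines a two-sided orbit, which passes through $\pi(y)$ at time
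$0$ and through all the points $\pi(T^ky)$. Its first coordinates are denoted
by $x_n(y)$. For a word $v$, let $r(v)$ be the sum of $r$ over its letters.

A \textit{horseshoe} of a H\'enon map is a compact hyperbolic set of saddle
type for some iterate $f^q$, on which $f^q$ is topologically conjugate to the
full shift on two symbols.

\begin{lemma}\label{model}
Lebesgue almost every chaotic point is generic for a non-atomic invariant
probability that has a model with the following additional property.
\begin{itemize}
\item[(L)] For the logistic map, there are open intervals $J,J'$ with
$\bar J\subset J'$, and inverse branches $G_i:J'\to J'$ of $f^{r(i)}$ that
contract $\bar J$ uniformly into itself. The intervals $G_i(J)$ are disjoint,
and $\{\pi(y)\}=\bigcap_nG_{y_0}\cdots G_{y_n}(\bar J)$.
\item[(H)] For the H\'enon map, let $v,w$ be words with $r(v)=r(w)$. If $\pi$
induces an injective map on the space $\{v,w\}^\Z$ of concatenations, then the
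image is a horseshoe.
\end{itemize}
\end{lemma}

Let $\iota_vy$ be the sequence obtained by inserting the word $v$ between
$y_{-1}$ and $y_0$, with $v$ starting at position $0$. If $r(v)=r(w)$, put
\[
d_n(y)=x_n(\iota_wy)-x_n(\iota_vy),\qquad
\Delta_{v,w}(y,\omega)=\sum_{n\in\Z}d_n(y)e^{-in\omega}.
\]
By (M3), the series converges absolutely when $y$ uses finitely many letters.

\begin{lemma}\label{swap}
If $\Delta_{v,w}(y^*,\omega_0)\ne0$ for some $y^*$ that uses finitely many
letters, then $\varrho\ge c\,d\omega$ on a neighborhood of $\omega_0$.
\end{lemma}

Both lemmas are proved in Appendix \ref{app:A}.

\section{The scale index}
\label{sec:3}

Fix $s_0>0$. For $s_1>s_0$, let $s_{\max}$ be the first point of $[s_0,s_1]$ at
which $\cS$ attains its maximum on that interval. The scale index of
\cite{BBR} is
\[
\isc(s_1)=\frac{\min\{\cS(s):s_{\max}\le s\le s_1\}}{\cS(s_{\max})},
\]
and we set it equal to zero if $\cS(s_{\max})=0$. A quasi-periodic signal can
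have a positive index on a fixed interval of scales. To single out chaos we
therefore need bounds that are uniform in $s_1$.

\begin{theorem}\label{main}
Let $f$ be any logistic or H\'enon map. For Lebesgue almost every chaotic point
there are $c,\delta>0$ such that
\[
\varrho\ge c\,d\omega\quad\text{on }[-\delta,\delta].
\]
For the logistic map one can take $\delta=\pi$. Consequently
$\inf_{s\ge s_0}\cS(s)>0$ for every wavelet and every $s_0>0$.
\end{theorem}

The last assertion follows from the first. By \eqref{eq:S},
$\cS(s)^2\ge c\int_{|\omega|\le\delta s_0}|\hat\psi|^2$ for $s\ge s_0$, and
$\hat\psi$ is a nonzero entire function. Integrating the Fej\'er kernel against
$\varrho$ also gives $\operatorname{Var}_\mu(x_0+\dots+x_{n-1})\ge cn$. In
particular, the variance in a central limit theorem for $x$ is never zero for
these measures.

The H\'enon case depends on the next result, proved in Appendix \ref{app:B}.

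\begin{theorem}\label{rigid}
Every horseshoe of a H\'enon map meets two periodic orbits on which $x$ has
different means.
\end{theorem}

For the index itself we deduce the following.

\begin{corollary}\label{cor}
\begin{itemize}
\item[(a)] For every parameter value and almost every chaotic point,
$\isc(s_1)>0$ for all $s_1$, and $\limsup_{s_1\to\infty}\isc(s_1)>0$. If $\cS$
is bounded on $[s_0,\infty)$, then $\inf_{s_1}\isc(s_1)>0$.
\item[(b)] Suppose that $|\hat\psi(\omega)|\le C/|\omega|$. For almost every
parameter of the logistic map and almost every initial point, either the MLE is
positive and $\inf_{s_1}\isc(s_1)>0$, or the MLE is negative and
$\isc(s_1)\to0$.
\end{itemize}
\end{corollary}

\begin{proof}
(a) Positivity follows from Theorem \ref{main}. If $\cS$ is bounded, then
$\isc\ge\inf\cS/\sup\cS>0$. Otherwise there are arbitrarily large $s_1$ with
$s_{\max}=s_1$, and for these $\isc=1$.

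(b) Almost every logistic map has a hyperbolic attracting cycle or satisfies
the Collet--Eckmann condition \cite{Lyubich,AM}. In the first case almost every
orbit converges to the cycle, and $\varrho$ has finite support on the circle.
Each atom contributes $O(1/s)$ to \eqref{eq:S}, because $\hat\psi(0)=0$ and
$|\hat\psi(\omega)|\le C/|\omega|$. Hence $\cS(s)\to0$ and $\isc\to0$.

In the second case almost every point is chaotic, and the correlations are a
periodic sequence plus an exponentially decaying one \cite{KN,AM}. So $\varrho$
is the sum of finitely many atoms and a bounded density. Thus $\cS$ is bounded
and (a) applies.
\end{proof}

\section{The two examples}
\label{sec:4}

We now prove Theorem \ref{main}, working in a model given by Lemma \ref{model}.

\subsection{The logistic map}

Fix $\omega$ and two distinct letters $a,a'$. Put $v=aa'$, $w=a'a$ and
$q=r(v)$. Consider the sequences $y$ with $y_k=a$ for $k<0$ and
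$y_k\in\{a,a'\}$ for $k\ge0$. The points $t=\pi(y)$ form an infinite compact
set $K\subset J'$. For these sequences $d_n(y)=0$ when $n\ge q$, and for
$j\ge1$
\[
x_{q-j}(\iota_vy)=F_j(t),\qquad x_{q-j}(\iota_wy)=\tilde F_j(t),
\]
where $F_j,\tilde F_j$ are inverse branches of $f^j$ on $J'$ that do not depend
on $y$. Therefore $e^{iq\omega}\Delta_{v,w}(y,\omega)=H(t)$, where
\[
H=\sum_{j\ge1}e^{ij\omega}(\tilde F_j-F_j).
\]

All critical values of $f^j$ are real. So the branches extend univalently to
the simply connected domain $\Omega=(\C\setminus\R)\cup J'$. Fix $t_0\in K$. By
(L),
\[
|F_j'(t_0)|+|\tilde F_j'(t_0)|+|\tilde F_j(t_0)-F_j(t_0)|\le C\theta^j.
\]
Koebe's growth theorem then gives
$|\tilde F_j(t)-F_j(t)|\le C\theta^je^{2D(t)}$, where $D(t)$ is the hyperbolic
distance from $t_0$ to $t$ in $\Omega$. Thus $H$ is holomorphic on $\Omega$.

Take $t=t_0+iR$ with $R$ large. Comparison with the upper half-plane gives
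$D(t)\le C+\log R$. Hence, for a suitable $C_1$, the terms with $j>C_1\log R$
have a bounded sum. Next, every preimage of $t$ under $f^j$ has modulus at most
$CR^{2^{-j}}$, uniformly in $j$. This follows by induction in a coordinate in
which $f$ is $z\mapsto z^2+\mathrm{const}$.

Let $j_0$ be the first index with $F_{j_0}\ne\tilde F_{j_0}$. It exists because
$G_aG_{a'}(J)$ and $G_{a'}G_a(J)$ are disjoint. Then
$\tilde F_{j_0}=1-F_{j_0}$, and $|F_{j_0}(t)|\ge cR^{2^{-j_0}}$ because
$f^{j_0}$ has degree $2^{j_0}$. Consequently
\[
|H(t_0+iR)|\ge cR^{2^{-j_0}}-CR^{2^{-j_0-1}}\log R-C\longrightarrow\infty .
\]
So $H\not\equiv0$, and $H$ cannot vanish on all of $K$. By Lemma \ref{swap},
$\varrho$ is bounded below near $\omega$. Since $\omega$ was arbitrary,
compactness of the circle finishes the proof. \qed

\subsection{The H\'enon map}

Since $\mu$ has no atoms, $\pi$ is not constant. Periodic sequences are dense
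in $Y$, so there are words $\alpha,\beta$ whose periodic repetitions satisfy
$\pi(\alpha^\infty)\ne\pi(\beta^\infty)$. Put $v=\alpha^{2kr(\beta)}$,
$w=\beta^{2kr(\alpha)}$ and $q=r(v)=r(w)$. If $k$ is large, (M3) shows that
$f^{q/2}\pi(y)$ is close to $\pi(\alpha^\infty)$ when $y$ starts with $v$, and
close to $\pi(\beta^\infty)$ when $y$ starts with $w$. Hence distinct
concatenations of $v$ and $w$ give distinct points, and by (H) these points
form a horseshoe.

By Theorem \ref{rigid}, there are words $\alpha_1,\beta_1$ whose periodic
orbits have different means $m,m'$. Put $v_1=\alpha_1^{kr(\beta_1)}$ and
$w_1=\beta_1^{kr(\alpha_1)}$, and let $y^*$ be a constant sequence. Only
finitely many letters occur, so (M3) gives
\[
\Delta_{v_1,w_1}(y^*,0)=k\,r(\alpha_1)r(\beta_1)(m'-m)+O(1)\qquad(k\to\infty).
\]
This is nonzero for large $k$, and Lemma \ref{swap} applies with $\omega_0=0$.
\qed

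\section{Conclusions}

For both maps considered in \cite{BBR}, a positive MLE forces a positive lower
bound for the scalogram, at every parameter value and for almost every orbit.
For almost every logistic map, the behavior of the scale index at large scales
determines the sign of the MLE.

Some questions remain. Our constants are not uniform in the parameters. We do
not prove that any particular H\'enon map, such as the one with
$(A,b)=(1.4,0.3)$, has a positive MLE; the theorem applies to it if it does.
The converse in Corollary \ref{cor}(b) is proved only for the logistic family.
Finally, the Bonhoeffer--van der Pol oscillator of \cite{BBR} is not covered,
because the proof of Theorem \ref{rigid} requires a polynomial map.

\appendix

\section{Proofs of Lemmas \ref{model} and \ref{swap}}
\label{app:A}

\begin{proof}[Proof of Lemma \ref{model}]
\textit{Logistic map.} By Keller's theorem \cite{Keller}, if the chaotic points
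have positive measure, then almost every point is generic for an ergodic
absolutely continuous probability $\mu$ with positive exponent. Such a measure
is generated by an expanding induced Markov map on an interval $J'$, with full
branches, bounded distortion and integrable return time \cite{Bruin,Dobbs}.

Choose a cylinder $J$ of this map with $\bar J\subset J'$, and pass to the
first return to $J$. The return time is still integrable by Kac's formula, and
the inverse branches are defined on $J'$. This gives (L). The return map has an
invariant density that is H\"older continuous and bounded away from zero, and
its natural extension satisfies (M1) and (M2). For $l<r(i)$, the map
$f^l\circ G_i$ extends univalently to $(\C\setminus\R)\cup J'$ and sends $J'$
into $[0,1]$. By Koebe's distortion theorem its derivative on $\bar J$ is
bounded independently of $i$ and $l$. This gives (M3).

\textit{H\'enon map.} It suffices to treat orbits that stay in a fixed disc.
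The restriction of $f$ to a larger closed disc extends to a $C^\infty$
diffeomorphism of the sphere. By Burguet's theorem \cite[Corollary 1]{Burguet},
almost every point with positive MLE is generic for an ergodic SRB measure
$\mu$. In our case $\mu$ is supported in the smaller disc. It satisfies Pesin's
entropy formula, so it has positive entropy and no atoms.

By \cite{Sarig}, $\mu$ is the image of an ergodic measure $\hat\mu$ of the same
entropy on a transitive countable Markov shift, under a H\"older factor map
that preserves the entropy of all invariant measures. The shift carries
H\"older invariant line fields $E^s,E^u$, which are exponentially contracted at
every point in forward and backward time respectively; see also
\cite[\S3]{BCS}. By Ruelle's inequality and Pesin's formula, $\hat\mu$ is an
equilibrium measure of the bounded H\"older potential $-\log\|Df|_{E^u}\|$.
Hence it has full support, and the logarithm of its conditional probability
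function has variations $\operatorname{var}_n\le C\theta^n$ for $n\ge2$
\cite[\S\S3--5]{SarigB}.

Let $I$ be the set of first return loops at a fixed symbol, $r$ their length,
and $\PP$ the induced measure. Kac's formula gives (M1). Summing the variations
along a loop gives (M2), and H\"older continuity of the factor map gives (M3).
Full support and continuity show that $\pi(Y)\subset\operatorname{supp}\mu$. On
the compact set of concatenations of two words, the contraction of the two
continuous line fields is uniform, which gives (H).
\end{proof}

\begin{proof}[Proof of Lemma \ref{swap}]
Write $y^+=y_0y_1\dots$, and let $[v]$ be the image of $\iota_v$. Define
\[
\Theta_v(y)=\prod_{j=0}^{|v|-1}g(T^j(vy^+))\;
\prod_{k\ge1}\frac{g(y_{-k}\dots y_{-1}vy^+)}{g(y_{-k}\dots y_{-1}y^+)}.
\]
By (M2), $\log\Theta_v$ is bounded and H\"older continuous. Moreover
$\int_{[v]}F\,d\PP=\int(F\circ\iota_v)\Theta_v\,d\PP$ for bounded $F$. For $F$
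depending on the coordinates $\ge-n$, this identity holds with the product
truncated at any $k\ge n$, by the definition of $g$. The general case follows
by passing to the limit.

Let $\zeta_L$ be the indicator of the cylinder
$\{y_k=y^*_k,\ |k|\le L\}$, divided by its measure. By (M2), the measure of a
concatenation of two cylinders is comparable to the product of their measures.
Hence $\int r(y_k)\zeta_L\,d\PP\le C$ for all $k$ and $L$. By (M3), the times
belonging to the letter $y_k$ contribute at most $C\theta^{|k|}r(y_k)$ to
$\sum_n|d_n(y)|$. It follows that
\[
D_L(\omega)=\int\Delta_{v,w}(y,\omega)\zeta_L(y)\,d\PP
\]
is an absolutely convergent Fourier series, and that
$D_L(\omega_0)\to\Delta_{v,w}(y^*,\omega_0)$ as $L\to\infty$. Fix $L$ with
$D_L(\omega_0)\ne0$.

Let $\xi_v$ equal $(\zeta_L/\Theta_v)\circ\iota_v^{-1}$ on $[v]$ and zero
elsewhere, and put $\xi=\xi_w-\xi_v$. Then $\xi$ is bounded and H\"older
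continuous, and
\begin{equation}\label{eq:score}
\int F\xi\,d\PP=\int(F\circ\iota_w-F\circ\iota_v)\,\zeta_L\,d\PP .
\end{equation}
Consider the tower $\{(y,l):0\le l<r(y_0)\}$ with its invariant probability. By
(M1), the observable $x_l(y)$ has spectral measure $\varrho$. Extend $\xi$ by
zero to the levels $l>0$.

By \eqref{eq:score}, the cross-correlation of $x$ and $\xi$ at lag $n$ is
$\bar r^{-1}\int d_n\zeta_L\,d\PP$. So their cross-spectral measure has a
continuous density of modulus $|D_L|/(2\pi\bar r)$. The sequences $\iota_vy$
and $\iota_wy$ visit the base at the same negative times. Applying
\eqref{eq:score} again, the absolute autocorrelations of $\xi$ at negative lags
have sum at most
\[
\bar r^{-1}\sup_y\sum_{k\ge1}|\xi(T^{-k}\iota_wy)-\xi(T^{-k}\iota_vy)|<\infty .
\]
Autocorrelations are even, so $\xi$ has a bounded spectral density. For every
interval $E$, the Cauchy--Schwarz inequality now gives
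$|\int_ED_L\,d\omega|^2\le C\varrho(E)|E|$. If $E$ lies in a small neighborhood
of $\omega_0$, the left side is at least $c|E|^2$.
\end{proof}

\section{Proof of Theorem \ref{rigid}}
\label{app:B}

In the variables $z_i=Ax_i$, orbits are the solutions of
\begin{equation}\label{eq:rec}
z_i^2=A+bz_{i-1}-z_{i+1}.
\end{equation}
If the theorem failed, an identity $\sum_kz_k=nm$ would hold on all the cycles
of a horseshoe, and hence on all their Galois conjugates. We shall multiply it
by a suitable polynomial and average over the conjugates. The averages will be
computed as traces, with an error small enough to be summed over $k$.

\subsection{Traces}

For a finite set $W\subset\Z$, let $\mathcal A_W$ be the algebra generated by
$z_i$, $i\in W$, with the relations \eqref{eq:rec} for $i\in W$, where $z_j=0$
for $j\notin W$. The leading terms $z_i^2$ are pairwise coprime, so the
monomials $z_S=\prod_{i\in S}z_i$, $S\subset W$, form a basis. A polynomial is
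expanded in this basis by repeatedly replacing a square by the right side of
\eqref{eq:rec}.

The same basis exists when the indices are taken modulo $n\ge3$. Since $b\ne0$,
each $z_i$ is a polynomial of degree at most $2^{|i|}$ in the initial point,
and the cyclic algebra is a quotient of the ring of such polynomials. Taking
$n$ large, we see that \textit{the monomials $z_S$ are linearly independent as
polynomials in the initial point.}

Let $\tau(\Phi)$ be $2^{-|W|}$ times the trace of multiplication by $\Phi$ on
$\mathcal A_W$. Put $\kappa=-3b/4$.

\begin{lemma}\label{trace}
If $S$ is a disjoint union of pairs $\{i,i+1\}$, then
$\tau(z_S)=\kappa^{|S|/2}$. Otherwise $\tau(z_S)=0$.
\end{lemma}

\begin{proof}
Expand $z_Sz_{S'}$, making the replacements in a fixed order. Each replacement
at $i$ either produces the constant $A$ or sends one factor to a neighbor of
$i$. Consider a sequence of choices that ends in $z_{S'}$. Let $a_i$ be the
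number of replacements at $i$, and $e_i$ the number of factors that $i$
receives. Then $1_S(i)+e_i=2a_i$. Thus $e_i\ge1$ on $S$, while
$|S|+\sum e_i=2\sum a_i\ge2\sum e_i$. It follows that $e_i=a_i=1_S(i)$.

So the factors sent define a permutation of $S$ by steps $\pm1$. Such a
permutation exchanges adjacent pairs, and each exchange has coefficient $-b$.
An exchange can take place exactly when $S'$ meets the pair, which happens for
three quarters of the sets $S'$, independently for the different pairs.
\end{proof}

Each replacement lowers the degree. So if $\deg\Phi\le4$, then $\tau(\Phi)$
does not depend on $W$, provided that $W$ contains all sites within distance
$3$ of the variables of $\Phi$. We always assume this.

\begin{lemma}\label{test}
There is $\chi\in\Q(A,b)[z_0,z_1,z_2]$, of degree at most $3$, such that
$\tau(\chi)=0$, $\tau(z_k\chi)=0$ for $|k|>3$, and $\sum_k\tau(z_k\chi)=1$.
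\end{lemma}

\begin{proof}
Lemma \ref{trace} and \eqref{eq:rec} give
\[
\tau(z_0^2)=A,\quad \tau(z_0^2z_1)=-A,\quad \tau(z_0z_1^2)=bA,\quad
\tau(z_0^2z_2)=-\kappa,\quad \tau(z_0z_2^2)=b\kappa .
\]
It suffices to find $\chi$ with a nonzero sum, and then to divide by that sum.
If $b\ne1$, take $\chi=z_0z_1-\kappa$, whose sum is $(b-1)A$. If $b=1$ and
$A\ne3/2$, take $\chi=z_0$, whose sum is $A+2\kappa=A-3/2$. In the remaining
case take $\chi=z_0z_1z_2$. The terms $k=-1,0,1,2,3$ are $\kappa^2$,
$A\kappa+A$, $-2b\kappa$, $A\kappa+b^2A$ and $\kappa^2$, and their sum is
$27/8$.
\end{proof}

\subsection{Averages over conjugates}

Let $t=(t_1,\dots,t_e)$, $0\le e\le2$, be a transcendence basis of $\Q(A,b)$.
Choose a nonzero $Q\in\Z[t]$ whose products with $A$, $b$ and the coefficients
of $\chi$ are integral over $\Z[t]$. Choose a torus $\{|t_i|=R_i\}$, with
$R_i\ge1$, on which $Q$ has no zeros. This is possible by making one monomial
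of $Q$ dominate the others.

Let $F$ be a finite extension of $\Q(A,b)$. Define a random embedding
$\sigma:F\to\C$ as follows. First choose $\sigma(t)$ uniformly on the torus;
its coordinates are almost surely algebraically independent. Then choose
uniformly among the extensions to $F$. Write $\mathbb E$ for the expectation
and $\langle a\rangle=\mathbb E\operatorname{Re}\sigma(a)$. If $e=0$, this is
the usual average over Galois conjugates. None of the constants below depends
on $F$.

The conjugates of $A$, $b$ and the coefficients of $\chi$ are uniformly
bounded. Fix $R\ge1$ with $|\sigma A|+(1+|\sigma b|)R\le R^2$ for all $\sigma$.
Looking at a coordinate of largest modulus, we see that every periodic solution
of \eqref{eq:rec} in $F$ satisfies $|\sigma z_i|\le R$.

Moreover, $Qz_i$ is integral over $\Z[t]$. Indeed, the ring generated by the
$Qz_i$ over $\Z[t][QA,Qb]$ is spanned by their square-free products. Finally,
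\begin{equation}\label{eq:prod}
\mathbb E\log|\sigma a|\ge-Cd\qquad\text{if $a\ne0$ and $Q^da$ is integral over $\Z[t]$.}
\end{equation}
To see this, note that the norm of $Q^da$ is a nonzero element of $\Z[t]$. The
mean of the logarithm of its modulus over our torus is at least its logarithmic
Mahler measure, which is nonnegative.

For polynomials put
$\|\sum c_\beta z^\beta\|=\sum|c_\beta|R^{|\beta|}$. This norm is
submultiplicative, and replacements do not increase it.

\begin{lemma}\label{det}
Let $W$ be an interval or a union of two non-adjacent intervals, and let
$N=2^{|W|}$. Let $\Phi$ be a polynomial over $F$ of degree at most $4$, with
$\|\sigma\Phi\|\le C_0$ for all $\sigma$. Suppose that its variables lie in $W$
at distance at least $L$ from the endpoints, where $L$ is even and large in
terms of $C_0$. If $z^{(1)},\dots,z^{(N)}$ are periodic solutions of
\eqref{eq:rec} in $F$ and $\det(z^{(j)}_S)_{j,\,S\subset W}\ne0$, then
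\[
\Big|\Big\langle\frac1N\sum_j\Phi(z^{(j)})-\tau(\Phi)\Big\rangle\Big|
\le C|W|2^{-L/4}.
\]
\end{lemma}

\begin{proof}
Put $\eta=\pm2^{-L/4}$, $\ell=2^{L/2}$ and $G=(1+\eta\Phi)^\ell$. We first show
that, for all but $N'\le8\cdot2^{-L/2}N$ sets $S$, the expansion of $Gz_S$ uses
no replacement at an endpoint of $W$.

Let $[i_0,i_1]$ be one of the intervals. Give $z_i$ the weight $2^{i-i_1-1}$ if
$i\in[i_0,i_1]$ and the weight zero otherwise, and give a monomial the sum of
the weights of its factors. Replacements at interior sites do not increase the
weight, and a multiple of $z_{i_1}^2$ has weight at least $1$. The monomials of
$G$ have weight at most $4\ell2^{-L-1}=2\cdot2^{-L/2}$. As $S$ varies, the
weight of $z_S$ is uniformly distributed on the multiples of $2^{i_0-i_1-1}$ in
$[0,1)$. So $i_1$ can be the first endpoint used for at most a fraction
$2\cdot2^{-L/2}$ of the sets. The other endpoints are treated in the same way.
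For the remaining sets $S$, the expansion of $Gz_S$ is valid on every solution
of \eqref{eq:rec}.

Fix $\sigma$, apply it to all the data, and omit it from the notation. Let $M$
be the matrix of multiplication by $\Phi$ in the basis $z_S/R^{|S|}$, and let
$M_G=(1+\eta M)^\ell$. The $\ell^1$ operator norm of $M$ is at most $C_0$, so
the norms of $M_G^{\pm1}$ are at most $2^\ell$. The matrix
$E=(z_S^{(j)}/R^{|S|})$ has entries of modulus at most $1$, and
\[
\operatorname{diag}\big(G(z^{(j)})\big)\,E=EM_G+B,
\]
where $B$ has at most $N'$ nonzero columns, with entries of modulus at most
$2^{\ell+1}$.

Thus $BM_G^{-1}$ has rank at most $N'$ and Euclidean operator norm at most
$2N^24^\ell$. All singular values of $E+BM_G^{-1}$ are therefore at most
$3N^24^\ell$, and all but $N'$ of them are at most $\|E\|_2\le N$. Taking
determinants,
\[
|\det E|\prod_j|1+\eta\Phi(z^{(j)})|^\ell
\le|\det(1+\eta M)|^\ell\,N^N(3N4^\ell)^{N'} .
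\]
Take logarithms and divide by $N\ell$. Apply
$\log|1+\eta a|=\eta\operatorname{Re}a+O(\eta^2)$ to the values of $\Phi$ and
to the eigenvalues of $M$. This gives
\[
\eta\operatorname{Re}\Big(\frac1N\sum_j\Phi(z^{(j)})-\tau(\Phi)\Big)
\le 2^{-L/2}\Big(C|W|-\frac1N\log|\det E|\Big).
\]
The determinant $\det(z_S^{(j)})$ is an integer polynomial of degree at most
$N|W|$ in the coordinates. So \eqref{eq:prod} gives
$\mathbb E\log|\det E|\ge-CN|W|$. Take expectations, divide by $|\eta|$, and
use both signs of $\eta$.
\end{proof}

\subsection{Horseshoes avoid algebraic hypersurfaces}

Let $\Lambda$ be a horseshoe for $f^q$, with coding
$\varepsilon\mapsto p(\varepsilon)$, $\varepsilon\in\{0,1\}^\Z$. Let $\nu$ be
the image of the uniform Bernoulli measure. We use three standard consequences
of hyperbolicity.
\begin{itemize}
\item[(i)] Sequences that agree for $|i|\le j$ give points at distance at most
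$C\theta^j$.
\item[(ii)] Points at distance at most $\delta$ have sequences that agree for
$|i|\le c\log(1/\delta)-C$.
\item[(iii)] For some $\varphi>0$, $\Lambda$ is a finite union of cylinders,
each with two directions $e^u,e^s$ making an angle at least $\varphi$, with the
following property. A segment joining two points of the cylinder with the same
past makes an angle at most $\varphi/10$ with $e^u$, and likewise for the same
future and $e^s$.
\end{itemize}
Property (iii) holds because such points lie on one local unstable or stable
manifold, and these manifolds vary continuously in the $C^1$ topology.

\begin{lemma}\label{zero}
There is $\gamma>0$ such that, for every nonzero real polynomial $P$ of degree
at most $D$ on $\R^2\times\R^2$, the $\delta$-neighborhood of $\{P=0\}$ has
$\nu\times\nu$ measure at most $CD^9\delta^\gamma$.
\end{lemma}

\begin{proof}
\textit{Step 1.} Let $U$ be a nonzero real polynomial of degree at most $D$ on
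$\R^2$. We may assume that it is square-free. Set aside the lines contained in
$\{U=0\}$, and cut the rest at its singular points and at the points where the
tangent has one of a fixed finite set of directions. By B\'ezout's theorem
there are $O(D^2)$ such points, and $O(D)$ branches end at each of them or at
infinity. So $\{U=0\}$ is a union of $O(D^3)$ points and arcs, along each of
which the tangent turns by less than $\varphi/10$.

Fix an arc and a cylinder as in (iii). All chords of the arc make an angle at
least $\varphi/4$ with one of $e^u,e^s$, say $e^u$. Two points of the cylinder
that have the same past and lie within $\delta$ of the arc are then within
$C\delta$ of each other. Conditioning on the past and using (ii), we find that
the points near the arc have measure at most $C\delta^\gamma$, for some
$0<\gamma\le1$. The same bound holds near a point. Hence the
$\delta$-neighborhood of $\{U=0\}$ has measure at most $CD^3\delta^\gamma$, and
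in particular $\nu\{U=0\}=0$.

\textit{Step 2.} For $K>0$ let $X=\{|\partial_iU|\ge K|U|\}$. On a line
parallel to the $i$-th axis on which $U\not\equiv0$, every point of $X$ is
within $D/K$ of a complex zero of $U$. So $X$ meets that line in length at most
$2D^2/K$. Therefore $X$ contains no disc of radius greater than $D^2/K$, and
each of its points is within $D^2/K$ of its boundary. The boundary lies in the
zero set of the nonzero polynomial $(\partial_iU)^2-K^2U^2$. By Step 1,
$\nu(X)\le CD^5K^{-\gamma}$.

\textit{Step 3.} Apply Step 2 and Fubini's theorem to the $O(D^4)$ nonzero
derivatives $U=\partial^\beta P$. The slices on which $U$ vanishes identically
form a null set, by Step 1. Outside a set of measure $CD^9K^{-\gamma}$, we have
$|\partial_iU|<K|U|$ for all these $U$ and all four coordinates. At such a
point $p$ we have $P(p)\ne0$ and $|\partial^\beta P(p)|\le K^{|\beta|}|P(p)|$
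for all $\beta$. Taylor's formula gives
$|P(p+h)-P(p)|\le(e^{2K|h|}-1)|P(p)|$. With $K=1/(4\delta)$, it follows that
$P$ has no zero within distance $\delta$ of $p$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Suppose that $z$ has the same mean $m$ on all periodic orbits that meet
$\Lambda$. Let $n$ be a large multiple of $q$. Choose $\varepsilon$ uniformly
among the sequences with period dividing $n/q$, and let $z=(z_i)$ be the
solution of \eqref{eq:rec} through $p=p(\varepsilon)$. Then
\begin{equation}\label{eq:id}
\sum_{-n/2<k\le n/2}z_k\,\chi(z)=n\,m\,\chi(z).
\end{equation}
Let $F$ be generated over $\Q(A,b)$ by the coordinates of all these solutions.
Then $m\in F$ and $|\sigma m|\le R$. Let $L$ be the least even integer with
$L\ge8\log_2n$. We claim that, for $\Phi=m\chi$ and for each $\Phi=z_k\chi$ in
\eqref{eq:id},
\begin{equation}\label{eq:claim}
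\operatorname*{mean}_{\varepsilon}\,\langle\Phi(z)\rangle
=\langle\tau(\Phi)\rangle+O(n^{-2}\log n),
\end{equation}
uniformly in $k$.

Let $\Gamma\ge4$ be a large integer, to be fixed below. In each of two cases we
choose $W$, with $|W|=O(L)$, such that every nonzero real combination $P$ of
the $z_S$, $S\subset W$, satisfies
\begin{equation}\label{eq:rare}
2^{|W|}\operatorname{Prob}\{P(z)=0\}\le2^{-L}.
\end{equation}

If $|k|>\Gamma L$, take $W=[-2L,2L]\cup[k-L,k+L]$, and let $k'$ be an integer
nearest to $k/q$. Express the variables of the first interval through $p$, and
those of the second through $f^{qk'}(p)$. By the linear independence of the
square-free monomials, $P$ becomes a nonzero polynomial on $\R^2\times\R^2$, of
degree at most $C4^L$.

The blocks of $\varepsilon$ of radius $j=\lfloor\Gamma L/(4q)\rfloor$ around
$0$ and $k'$ are disjoint modulo $n/q$, and hence independent. By (i), the pair
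$(p,f^{qk'}p)$ can be coupled with a pair of law $\nu\times\nu$ at distance at
most $C\theta^j$. By Lemma \ref{zero}, the left side of \eqref{eq:rare} is at
most $C2^{6L}4^{9L}\theta^{\gamma j}$. Fix $\Gamma$, independently of $n$, so
that this is at most $2^{-L}$ for large $n$.

If $|k|\le\Gamma L$, or if $\Phi=m\chi$, take
$W=[-(\Gamma+2)L,(\Gamma+2)L]$. Now $P$ is a nonzero polynomial in $p$ alone,
and both its degree and $2^{|W|}$ are at most $n^C$. The point $p$ can be
coupled with a point of law $\nu$ at distance at most $C\theta^{n/(2q)}$. Lemma
\ref{zero} again gives \eqref{eq:rare} for large $n$.

Draw $N=2^{|W|}$ independent copies $z^{(1)},\dots,z^{(N)}$ of $z$, and form
the real matrix $(z_S^{(j)})$. Given its first $j-1$ rows, choose a nonzero $P$
that vanishes at the corresponding solutions. If the $j$-th row lies in their
span, then $P(z^{(j)})=0$. So by \eqref{eq:rare} the matrix is singular with
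probability at most $2^{-L}$. When it is nonsingular we apply Lemma \ref{det},
and otherwise we use the bound $|\sigma\Phi(z)|\le C$. Averaging over the draws
proves \eqref{eq:claim}, since $2^{-L/4}\le n^{-2}$.

Finally, apply $\langle\cdot\rangle$ to \eqref{eq:id} and average over
$\varepsilon$. By \eqref{eq:claim} and Lemma \ref{test}, the left side is
$1+O(n^{-1}\log n)$, while the right side is $O(n^{-1}\log n)$. This is
impossible for large $n$.
\end{proof}

\end{document}
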